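\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,mathrsfs,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\Vp}{\mathrm{V.p.}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\si{\sigma}
\newcommand\vk{\varkappa}

\begin{document}

\title[The optimal stability constant]{The optimal constant in the uniform
stability of the inverse Sturm--Liouville spectral problem}
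\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best Lipschitz constant $L$ in the reconstruction of a potential
in $W_2^{s-1}(0,1)$, $s\in[0,1]$, from two $h$-separated spectra lying in a
ball of radius~$r$. We determine $L$ for all $h$ and $r$ up to a factor
polynomial in~$r$. This gives the exact power of $1/h$ at which $L$ blows up
for each~$r$, and shows that $\log L$ is of order
$r^{2/(3+2s)}\log(2/h)$ for large~$r$ and $h\le1$.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to find how stable the reconstruction of a
Sturm--Liouville operator from two spectra is. We consider the equation
\begin{equation}\label{eq:de}
   -y''+qy=\la y
\end{equation}
on $[0,1]$ with a real potential $q=\si'$, where $\si\in W_2^s(0,1)$ and
$s\in[0,1]$. Let $\la_1<\la_2<\dots$ be its eigenvalues under the conditions
$y(0)=y(1)=0$, and $\mu_1<\mu_2<\dots$ those under the conditions
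$y(0)=(y'-\si y)(1)=0$.

That two spectra determine the potential goes back to Borg~\cite{Bo}. The
admissible pairs of spectra are described in~\cite{Ma} for regular potentials
and in~\cite{HM,SS} for distributional ones. They are parametrized by the
deviations of $\sqrt{\mu_1},\sqrt{\la_1},\sqrt{\mu_2},\dots$ from the
unperturbed values, which form an element of a Hilbert space $\hat\ell_2^s$.
Let $\sN^s(h,r)$ consist of the data of norm at most~$r$ in which $\mu_1\ge1$
and consecutive square roots are at least $h$ apart (see
Section~\ref{sec:pre}). The following uniform stability theorem was proved by
Savchuk and Shkalikov~\cite{SS} for $s>0$ and, by another method that also
covers $s=0$, by Hryniv~\cite[Thm.~2.1]{Hr}.

\begin{theoremA}
For $s\in[0,1]$, $h\in(0,\pi/2)$, and $r>0$, the function
$\si\in W_2^s(0,1)$ is an analytic and Lipschitz continuous function of the
spectral data in $\sN^s(h,r)$.
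\end{theoremA}

Uniform stability has since been established for non-self-adjoint
operators~\cite{B1}, equations of higher order~\cite{B2}, operators on
graphs~\cite{CB,Ku}, and $L_1$-bounded sets of even potentials~\cite{ZQC}.
Explicit estimates are known in two related settings. Bessonov and
Gubkin~\cite{BG} gave a two-sided uniform estimate for half-line Dirac
operators, and Borcea, Druskin, and Knizhnerman~\cite{BDK} computed the
sensitivity of Jacobi matrices to their spectral data.

Theorem~A, however, says nothing about the size of the Lipschitz constant
$L(s,h,r)$. It is stressed in~\cite{SS} that stability can deteriorate for only
two reasons, the growth of~$r$ and the decay of~$h$, and the question of explicit
constants is mentioned and set aside in~\cite[Sect.~2]{B1}. As far as we know,
the rate of deterioration has not been found in either parameter, even for
$q\in L_2(0,1)$.

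Here we find both rates. Theorem~\ref{thm:main} expresses $L(s,h,r)$, up to a
power of $2+r$, through the supremum of an explicit product of eigenvalue
differences. If the ball of radius~$r$ allows $M\ge2$ eigenvalues to merge, but
not $M+1$, it follows that, as $h\to0$,
\[
   L(0,h,r)\asymp h^{-(M+1)/2},\qquad
   L(s,h,r)\asymp h^{-1-(M-1)(2s+1)/6}\quad(s>0)
\]
(Theorem~\ref{thm:h}). Thus the exponent jumps at the endpoint $s=0$. For
large~$r$ and $h\le1$ we get $\log L(s,h,r)\asymp r^{2/(3+2s)}\log(2/h)$, and for
$s=0$ we compute the limit of $r^{-2/3}\log L$ (Theorem~\ref{thm:r}).

We do not invert the Gelfand--Levitan--Marchenko operator as in~\cite{Hr}, but
estimate the derivative of the inverse mapping directly. Its expression
through products of solutions is known~\cite[Lemma~2.5]{SS}, and our
calculations with Wronskians follow P\"oschel and Trubowitz~\cite{PT}. The
eigenfunctions are controlled by a Riccati representation of the potential
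(cf.~\cite{KPST}) and an identity akin to the sum rules of Sylvester and
Winebrenner~\cite{SW} and of Killip and Simon~\cite{KS}. The logarithmic
expansion of the products for the norming constants is taken
from~\cite[Sect.~5]{Hr}.

Section~\ref{sec:pre} contains the definitions and the main results. The
derivative of the inverse mapping is computed in Section~\ref{sec:der} and
estimated via the norming constants in Section~\ref{sec:norm}. In
Section~\ref{sec:two} we study how large the norming constants can be, and in
Section~\ref{sec:proofs} we complete the proofs. Appendix~\ref{sec:loc} gives
a local bound for solutions of~\eqref{eq:de}.

\emph{Notations.} Unless stated otherwise, $C$ and $c$ are positive constants
that depend only on~$s$, and $A\asymp B$ means that $cB\le A\le CB$. We set
$R:=2+r$ and $a_n:=\pi n/2$, and write $n\equiv k$ if $n-k$ is even. The norm
and the scalar product of $L_2(0,1)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. All
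functions and sequences are real.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{The operators}
For $\si\in L_2(0,1)$, equation~\eqref{eq:de} is understood, as
in~\cite{SS,Hr}, as the system
\begin{equation}\label{eq:sys}
   y'=\si y+y^{[1]},\qquad (y^{[1]})'=-\si y^{[1]}-(\si^2+\la)y
\end{equation}
for $y$ and its quasi-derivative $y^{[1]}$. The conditions $y(0)=y(1)=0$ and
$y(0)=y^{[1]}(1)=0$ define self-adjoint operators $T_{\mathrm D}$ and
$T_{\mathrm N}$ with eigenvalues $\la_n$ and $\mu_n$. If $y$ and $\tilde y$
are solutions for $\la$ and $\tilde\la$, their Wronskian
$W(y,\tilde y):=y\tilde y^{[1]}-y^{[1]}\tilde y$ satisfies
\begin{equation}\label{eq:W}
   W(y,\tilde y)'=(\la-\tilde\la)\,y\tilde y.
\end{equation}
The space $W_2^s(0,1)$ and its norm $\|\cdot\|_s$ are defined by interpolation
between $L_2(0,1)$ and $W_2^1(0,1)$.

\subsection{Spectral data}
We set $\om_{2n-1}:=\sqrt{\mu_n}$, $\om_{2n}:=\sqrt{\la_n}$, and
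$\rho_n:=\om_n-a_n$, and identify the two spectra with $\rho=(\rho_n)_{n\in\bN}$.
The space $\ell_2^s$ has the norm $\|\rho\|_s^2=\sum n^{2s}\rho_n^2$.
Following~\cite{SS,Hr}, we put $\hat\ell_2^s:=\ell_2^s$ for $s<\frac12$. For
$s\ge\frac12$, the space $\hat\ell_2^s$ consists of the sequences
\begin{equation}\label{eq:hat}
   \rho_n=\tilde\rho_n+\frac{A_0+(-1)^{n-1}A_1}{\pi n},\qquad
   \tilde\rho\in\ell_2^s,
\end{equation}
with $\|\rho\|_s^2:=\|\tilde\rho\|_s^2+A_0^2+A_1^2$. In all cases
\begin{equation}\label{eq:emb}
   \|\rho\|_0+\sup_n n^s|\rho_n|\le C\|\rho\|_s .
\end{equation}

Let $\sN^s$ be the set of $\rho\in\hat\ell_2^s$ with $1\le\om_1<\om_2<\dots$.
We call the differences $\om_{n+1}-\om_n$, $n\in\bN$, the \emph{gaps} of~$\rho$.
For $h\in(0,\pi/2)$, the convex set $\sN^s(h,r)$ consists of those
$\rho\in\sN^s$ with $\|\rho\|_s\le r$ whose gaps are all at least~$h$. Passing
from $\rho$ to $(1-t)\rho$ turns a gap $g$ into $(1-t)g+t\pi/2$.

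Let $e_k$ be the normalized eigenfunction for $\om_k^2$ with $e_k^{[1]}(0)>0$.
The $e_k$ with $k$ of a fixed parity form an orthonormal basis, and for $\si=0$
they are $e_k^0(x):=\sqrt2\sin a_kx$. We shall use the following known facts;
see \cite[Thms.~2.1, 2.4, and~2.6]{SS} and \cite[Sect.~2]{Hr}.

\begin{proposition}\label{pro:known}
The mapping $\si\mapsto\rho$ is a bijection of
$\{\si\in L_2(0,1)\mid\mu_1\ge1\}$ onto~$\sN^0$. This mapping and its inverse
$\Sigma$ are analytic in a neighbourhood of every point of these sets. The
derivative of $\om_k$ in a direction $f\in L_2(0,1)$ is
$-(2\om_k)^{-1}\int_0^1f\,(e_k^2)'$. The solution $y(\cdot,\la)$ with $y(0)=0$
and $y^{[1]}(0)=1$ satisfies
\begin{equation}\label{eq:prod}
   y(1,\la)=\prod_{n\ \mathrm{even}}\frac{\om_n^2-\la}{a_n^2},\qquad
   y^{[1]}(1,\la)=\prod_{n\ \mathrm{odd}}\frac{\om_n^2-\la}{a_n^2}.
\end{equation}
\end{proposition}

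The sequences $(\om_n)$ and $(\rho_n)$, and their variations $(\xi_n)$, are
extended to $\bZ$ as odd sequences. The \emph{norming constants} are
$\al_k:=e_k^{[1]}(0)^2/\om_k^2$. By~\eqref{eq:W}, $\|y(\cdot,\la)\|^2$ is the
value of $y^{[1]}\partial_\la y-y\,\partial_\la y^{[1]}$ at $x=1$. Inserting
\eqref{eq:prod} and comparing with the case $\si=0$, we get
\begin{equation}\label{eq:al}
   \al_k=2\,\Vp\!\!\prod_{n\in\bZ,\ n\ne k}\frac{a_n-a_k}{\om_n-\om_k}.
\end{equation}
Finally, we introduce the quantities
\begin{equation}\label{eq:vk}
   \vk_k:=\min\bigl\{\al_k,\,(\al_k\om_k^2)^{1/3}\bigr\},\qquad
   \vk(\rho):=\sup_{k\in\bN}\vk_k .
\end{equation}
Since $\al_k\to2$ (see~\eqref{eq:good} below), we have $2\le\vk(\rho)<\infty$.

\subsection{Main results}
Let $L(s,h,r)$ be the least number $L$ such that
\[
   \|\Sigma(\rho)-\Sigma(\rho')\|_s\le L\|\rho-\rho'\|_s
   \quad\text{for all }\rho,\rho'\in\sN^s(h,r),
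\]
and set
\[
   K(s,h,r):=\sup\{\vk(\rho)\mid\rho\in\sN^s(h,r)\}.
\]
In view of~\eqref{eq:al}, the definition of $K$ involves no differential
equation. Let $h_0(s,r)\ge0$ be the infimum of the gaps of all $\rho\in\sN^s$ with
$\|\rho\|_s\le r$. The set $\sN^s(h,r)$ is the same for all $h\le h_0(s,r)$, so
nothing is lost by assuming that $h\ge h_0(s,r)$.

\begin{theorem}\label{thm:main}
For every $s\in[0,1]$ there is $C>0$ such that
\[
   (2+r)^{-C}\,\frac{K(s,h,r)^{s+1/2}}{h}\le L(s,h,r)
   \le(2+r)^{C}\,\frac{K(s,h,r)^{s+1/2}}{h}
\]
for all $r>0$ and all $h\in(0,\pi/2)$ with $h\ge h_0(s,r)$.
\end{theorem}

Denote by $M(s,r)$ the largest number of equal terms in a sequence
$1\le\om_1\le\om_2\le\dots$ with $\|\rho\|_s\le r$. For $s<\frac12$ this is the
largest $m$ such that
$\frac{\pi^2}4\min_t\sum_{n=1}^m n^{2s}(n-t)^2\le r^2$. In particular,
\[
   M(0,r)=\max\{m\in\bN\mid\pi^2m(m^2-1)\le48r^2\}.
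\]

\begin{theorem}\label{thm:h}
Fix $s\in[0,1]$ and $r>0$, and set $M:=M(s,r)$. If $M=1$, then $L(s,h,r)$ is
bounded in~$h$. If $M\ge2$, then $L(s,h,r)\asymp h^{-\nu}$ for $h\in(0,\pi/2)$,
with constants depending on $s$ and~$r$, where
\[
   \nu=\begin{cases}
      1+\frac12(M-1), & s=0,\\[2pt]
      1+\frac16(2s+1)(M-1), & 0<s\le1.
   \end{cases}
\]
\end{theorem}

To describe the growth in $r$, we set, for $\eta\in(0,1)$,
\[
   \Psi_\eta(t):=\max_{\eta\le v\le1}\Bigl\{\log\frac1v-t^2(1-v)^2\Bigr\},
   \qquad I(\eta):=\int_0^\infty\Psi_\eta(t)\,dt.
\]

\begin{theorem}\label{thm:r}
For every $s\in[0,1]$ there is $r_0$ such that
\[
   \log L(s,h,r)\asymp r^{2/(3+2s)}\log\frac2h
\]
uniformly in $r\ge r_0$ and $h\in(0,1]$. Moreover, for every $h\in(0,\pi/2)$,
\[
   \lim_{r\to\infty}\frac{\log L(0,h,r)}{r^{2/3}}
   =\frac32\Bigl(\frac2\pi\,I\Bigl(\frac{2h}\pi\Bigr)\Bigr)^{2/3}.
\]
\end{theorem}

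\begin{remark}
The following example motivates~\eqref{eq:vk}. Changing one Dirichlet norming
constant of the free operator to a large value~$\al$ produces
$\si=-2(\log\tau)'$ with $\tau(x)=1+(\al-2)\int_0^x\sin^2\om t\,dt$. This function
has a boundary layer of width $1/\al$ if $\om\ge\al$ and of width
$(\al\om^2)^{-1/3}$ if $\om\le\al$. For $s=0$ eigenvalues can merge at
arbitrarily high energy, while for $s>0$ they cannot. This causes the jump
of~$\nu$.
\end{remark}

\begin{remark}
For $s>0$ we obtain the order of $\log L$ as $r\to\infty$, but not the leading
coefficient. The range $s>1$ is not treated here.
\end{remark}

\section{The derivative of the inverse spectral mapping}\label{sec:der}

In this section and the next, $\rho\in\sN^s(h,r)$ and $\si=\Sigma(\rho)$. By
Lemma~\ref{lem:loc}, the eigenfunctions $e_k$ of a fixed $\si$ are uniformly
bounded. For $\xi\in\ell_2$ and $k\in\bN$ we set
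\[
   b_k:=\sum_{n\in\bN,\ n\not\equiv k}\frac{4\om_n\xi_n}{\om_n^2-\om_k^2}
       =2\sum_{n\in\bZ,\ n\not\equiv k}\frac{\xi_n}{\om_n-\om_k},
\]
and we write $b_k^0$ for these numbers when $\rho=0$.

\begin{lemma}\label{lem:der}
If $\xi$ has finite support, then $D\Sigma(\rho)\xi=\sum_kb_ke_k^2$, and the
series converges uniformly. If $\rho$ has finite support, then
$\si\in W_2^1(0,1)$ and $\si(0)=\si(1)=0$.
\end{lemma}

\begin{proof}
Fix $n$, and let $\theta$ and $\varphi$ be the solutions for $\la=\om_n^2$ with
$\theta(1)=\varphi^{[1]}(1)=0$ and $\theta^{[1]}(1)=\varphi(1)=1$. Then $e_n$
is a multiple of $\theta$ for even~$n$ and of $\varphi$ for odd~$n$. Hence
$\theta\varphi$ vanishes at both endpoints, and integration by parts gives
\[
   2\int_0^1\theta\varphi\,(e_k^2)'
   =\int_0^1\bigl[\varphi e_kW(\theta,e_k)+\theta e_kW(\varphi,e_k)\bigr].
\]
For $k=n$ this equals $(-1)^n$. For $k\ne n$ the integrand is, by~\eqref{eq:W},
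a multiple of the derivative of $W(\theta,e_k)W(\varphi,e_k)$. That product
vanishes at both endpoints, so the integral is zero. By
Proposition~\ref{pro:known},
\begin{equation}\label{eq:partial}
   \partial\Sigma/\partial\rho_n=-4\om_n(-1)^n\theta\varphi .
\end{equation}
Now $(-1)^n\theta\varphi$ is the diagonal of the Green function at $\om_n^2$ of
$T_{\mathrm N}$ for even~$n$ and of $T_{\mathrm D}$ for odd~$n$. It therefore equals
$\sum_{k\not\equiv n}e_k^2/(\om_k^2-\om_n^2)$, which proves the first claim.
The second follows from $\si=\int_0^1D\Sigma(t\rho)\rho\,dt$, because
by~\eqref{eq:partial} the integrand is bounded in $W_2^1(0,1)$ and vanishes at
the endpoints.
\end{proof}

For $\rho=0$ we obtain
\[
   D\Sigma(0)\xi=-2\sum_{n\in\bN}\xi_n\sin\pi nx
   =\sum_{k\in\bN}b_k^0(1-\cos\pi kx).
\]
By continuity, the first equality and the relation
$b_k^0=-2(D\Sigma(0)\xi,\cos\pi kx)$ hold for all $\xi\in\ell_2$. By
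interpolation, the sine series maps $\ell_2^s$ boundedly into $W_2^s(0,1)$, and
it sends the two additional sequences in~\eqref{eq:hat} to linear functions.
Likewise, the cosine series identifies $\ell_2^s$ with the functions of zero
mean in $W_2^s(0,1)$. Thus $b^0\in\ell_2^s$ for $\xi\in\hat\ell_2^s$, and
\begin{equation}\label{eq:free}
   \|D\Sigma(0)\xi\|_s+\|b^0\|_s\le C\|\xi\|_s .
\end{equation}

Next we single out the indices near which eigenvalues may cluster. For
$k\in\bN$ and $n\in\bZ\setminus\{k\}$, put
\[
   x_{nk}:=\frac{\rho_n-\rho_k}{a_n-a_k},\quad
   P_k:=\Vp\sum_{n\ne k}x_{nk}=\sum_{n\ne k}\frac{\rho_n}{a_n-a_k},\quad
   Q_k:=\sum_{n\ne k}x_{nk}^2 .
\]
Then $\log(\al_k/2)=-\Vp\sum_n\log(1+x_{nk})$. The discrete Hilbert transform
is bounded in $\ell_2$, so $\sum_k(P_k^2+Q_k)\le CR^2$, and the set
\[
   \sE:=\{k\in\bN\mid P_k^2+Q_k\ge\tfrac1{16}\}
\]
has at most $CR^2$ elements. For $k\notin\sE$ we have $|x_{nk}|<\frac14$ and
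$|\log(\al_k/2)+P_k|\le Q_k$, whence
\begin{equation}\label{eq:good}
   |\om_n-\om_k|\ge|n-k|,\qquad|\al_k-2+2P_k|\le C(P_k^2+Q_k).
\end{equation}

\begin{lemma}\label{lem:b}
For $\xi\in\hat\ell_2^s$, the sequence $b$ belongs to $\ell_2^s$, and
\[
   \|b-b^0\|_{\ell_1}+\|b\|_s\le\frac{CR}h\|\xi\|_s,\qquad
   \Bigl(\sum_{k\notin\sE}k^{2s}b_k^2\Bigr)^{1/2}\le CR\|\xi\|_s .
\]
\end{lemma}

\begin{proof}
We have $|\om_n-\om_k|\ge h_k|n-k|$ for all $n\in\bZ$, where $h_k=h/2$ for
$k\in\sE$ and $h_k=1$ otherwise. Therefore
\[
   |b_k-b_k^0|\le\frac{C\beta_k}{h_k},\qquad
   \beta_k:=\sum_{n\ne k}\frac{|\xi_n|(|\rho_n|+|\rho_k|)}{(n-k)^2}.
\]
Young's inequality gives $\|\beta\|_{\ell_1}\le CR\|\xi\|_0$. By~\eqref{eq:emb}
and the inequality $k^s\le|n|^s+|n-k|$,
\[
   k^s\beta_k\le CR\sum_{n\ne k}\frac{|\xi_n|}{(n-k)^2}
      +\sum_{n\ne k}\frac{|\xi_n\rho_n|}{|n-k|}.
\]
Each sum is a convolution of an $\ell_1$-sequence with an $\ell_2$-sequence, so
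$\|\beta\|_s\le CR\|\xi\|_0$. It remains to use~\eqref{eq:free}.
\end{proof}

\begin{lemma}\label{lem:close}
The numbers $\delta_k:=\|e_k-e_k^0\|$ satisfy $\|\delta\|_0\le CR^2/h$.
\end{lemma}

\begin{proof}
Let $\dot e_k$ be the derivative of $e_k$ with respect to $\rho$ in a direction
$\xi\in\ell_2$. It suffices to show that
\begin{equation}\label{eq:edot}
   \sum_k\|\dot e_k\|^2\le CR^2h^{-2}\|\xi\|_0^2
\end{equation}
and to integrate along the segment from $0$ to~$\rho$. By density we may assume
that $\xi$ has finite support, so that $b\in\ell_1$.

Let $y(\cdot,\la)$ be the solution with $y(0)=0$ and with $y^{[1]}(0)$ equal to
the fixed number $e_k^{[1]}(0)$. Put $J(x):=\int_0^xe_jy$. The derivative of
$(y,y^{[1]})$ with respect to $\si$ in the direction $e_j^2$ is
\[
   \bigl(\tfrac12e_jJ,\ \tfrac12e_j^{[1]}J-\tfrac12e_j^2y\bigr).
\]
Indeed, this pair vanishes at $x=0$, and it solves the linearization
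of~\eqref{eq:sys} because $(\om_j^2-\la)J=W(e_j,y)$. Let $B$ be the integral
operator whose kernel is $\sum_jb_je_j(x)e_j(t)$ for $t<x$ and zero for $t>x$,
and let $\Pi_k$ be the orthoprojector onto $e_k^\perp$. By Lemma~\ref{lem:der},
\[
   \dot e_k=\tfrac12\Pi_kBe_k+2\om_k\xi_k\,\Pi_k\partial_\la y(\cdot,\om_k^2).
\]
The Hilbert--Schmidt norm of $B$ is at most $\sqrt2\|b\|_0$, so that
$\sum_k\|Be_k\|^2\le4\|b\|_0^2$. By Lemma~\ref{lem:b} with $s=0$,
inequality~\eqref{eq:edot} will follow from
\begin{equation}\label{eq:dla}
   \|\Pi_k\partial_\la y(\cdot,\om_k^2)\|^2\le2(h\om_k)^{-2}.
\end{equation}

Set $z_j:=\om_j^2$. For even $j$ let $\gamma_j:=e_j^{[1]}(1)$ and
$\Delta(\la):=y(1,\la)$; for odd $j$ let $\gamma_j:=e_j(1)$ and
$\Delta(\la):=-y^{[1]}(1,\la)$. Then~\eqref{eq:W} gives
\begin{equation}\label{eq:coef}
   (\la-z_j)(y,e_j)=\gamma_j\Delta(\la).
\end{equation}
Differentiating at $\la=z_k$ for all $j\equiv k$, we find that
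$\Delta'(z_k)=1/\gamma_k$ and that the left-hand side of~\eqref{eq:dla} equals
\[
   \gamma_k^{-2}{\sum_j}'\gamma_j^2(z_j-z_k)^{-2},
\]
where the prime restricts the sum to $j\equiv k$, $j\ne k$.

Let $g_\pm:=|z_{k\pm1}-z_k|\ge h\om_k$. For $k\ge2$, we expand the relation
$(e_{k-1},e_{k+1})=0$ in the basis $(e_j)_{j\equiv k}$. By~\eqref{eq:coef} it
becomes
\[
   {\sum_j}'\frac{\gamma_j^2}{(z_j-z_{k-1})(z_j-z_{k+1})}
   =\frac{\gamma_k^2}{g_-g_+}.
\]
Each denominator on the left is positive and at most
$2(z_j-z_k)^2\max g_\pm/\min g_\pm$, which yields~\eqref{eq:dla}. For $k=1$,
the expansion of $e_2$ in the eigenfunctions of $T_{\mathrm N}$ converges in
the form domain of that operator, and hence in $W_2^1(0,1)$. The equality
$e_2(1)=0$ then reads $\sum'_j\gamma_j^2/(z_j-z_2)=\gamma_1^2/g_+$, and
\eqref{eq:dla} follows again.
\end{proof}

\section{Estimates in terms of the norming constants}\label{sec:norm}

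\subsection{The Riccati representation}
For $\kappa\ge1$, let $\psi$ be the solution for $\la=-\kappa^2$ with
$\psi(1)=1$ and $\psi^{[1]}(1)=0$. It has no zeros on $[0,1]$, since
$T_{\mathrm N}>0$. The functions $v:=\psi^{[1]}/\psi$ and $p:=\psi'/\psi+\kappa$
satisfy
\begin{equation}\label{eq:ric}
   \si=p-\kappa-v,\qquad v'=2\kappa p-p^2,\qquad v(1)=0 .
\end{equation}

\begin{lemma}\label{lem:sum}
If $\kappa=\vk(\rho)$, then $\|p\|^2\le CR^2\kappa$.
\end{lemma}

\begin{proof}
Put $F(\om):=\om^2/(\om^2+\kappa^2)$. We shall prove that, for every $\kappa\ge1$,
\begin{equation}\label{eq:p}
   \|p\|^2\le CR^2\kappa+\sum_{k\in\sE}\al_kF(\om_k).
\end{equation}
This is enough, since for $\kappa=\vk(\rho)$ each of the at most $CR^2$ terms
of the sum is bounded by $\min\{\al_k,\al_k\om_k^2/\kappa^2\}\le\kappa$.

We may assume in~\eqref{eq:p} that $\rho$ has finite support. Indeed, the long
truncations of $\rho$ lie in $\sN^0(h,CR)$ and converge to $\rho$ in~$\ell_2$.
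Along them $p$ converges in $L_2(0,1)$, each $\al_k$ converges, and $P_k^2+Q_k$
converges uniformly in~$k$, so that their exceptional sets are eventually
contained in~$\sE$.

Integration of~\eqref{eq:ric} gives the identity
\begin{equation}\label{eq:rule}
   \|p\|^2=v(0)+2\kappa\bigl(\kappa-\log\psi(0)\bigr).
\end{equation}
By constancy of the Wronskian, $\psi(0)$ is the second product
in~\eqref{eq:prod} at $\la=-\kappa^2$. Since $\om_n\ge1$ and $|\rho_n|\le CR$,
we have $\om_n\ge cn/R$, and so
\[
   \log\frac{\cosh\kappa}{\psi(0)}
   =\sum_{n\ \mathrm{odd}}\log\frac{a_n^2+\kappa^2}{\om_n^2+\kappa^2}
   \le2\sum_{n\in\bN}\frac{|\rho_n|}{\om_n}\le CR^2 .
\]
Thus the second term in~\eqref{eq:rule} is at most $CR^2\kappa$.

The number $v(0)=:m(\kappa)$ is a value of the Weyl function. By~\eqref{eq:W},
$(\psi,e_k)=\psi(0)e_k^{[1]}(0)/(\om_k^2+\kappa^2)$ for odd~$k$. Another use
of~\eqref{eq:W} and the Parseval identity give
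\[
   m(\kappa)-m(\kappa')=\sum_{k\ \mathrm{odd}}\al_k\om_k^2
   \Bigl(\frac1{\om_k^2+\kappa^2}-\frac1{\om_k^2+\kappa'^2}\Bigr).
\]
By Lemma~\ref{lem:der}, $q\in L_2(0,1)$ and $\si(0)=0$, so the classical
asymptotics of solutions~\cite{Ma} yields $m(\kappa')=-\kappa'+o(1)$ as
$\kappa'\to\infty$. Also, $\al_k=2+O(k^{-2})$ by~\eqref{eq:al}. We subtract the
same identity for $\si=0$ and let $\kappa'\to\infty$ to obtain
\[
   v(0)=-\kappa\tanh\kappa+\sum_{k\ \mathrm{odd}}\bigl[\al_kF(\om_k)-2F(a_k)\bigr].
\]
The general term of this series is
\[
   (\al_k-2+2P_k)F(\om_k)+2\bigl[F(\om_k)-F(a_k)\bigr]
   +2P_k\bigl[1-F(\om_k)\bigr]-2P_k .
\]
By~\eqref{eq:good} and the bound $\sum_{k\in\sE}|P_k|\le CR^2$, the first summands
add up to at most $CR^2+\sum_{k\in\sE}\al_kF(\om_k)$. The second ones contribute
at most $CR^2$, since $0\le F'(\om)\le1/\om$. The third ones contribute at most
$CR^2\kappa$, since $1-F(\om_k)\le CR\kappa/k$.

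Finally, $\sum_{k\ \mathrm{odd}}P_k=0$. Indeed, the formula for $P_k$ is even in
$k$ and involves finitely many~$n$, and for each $n$ the principal value of
$\sum(a_n-a_k)^{-1}$ over odd $k\in\bZ\setminus\{n\}$ is zero. This
proves~\eqref{eq:p}.
\end{proof}

\subsection{The upper bound}
We now take $\kappa=\vk(\rho)$ and fix $\La:=CR^2\kappa$ with $C\ge1$ so large
that $\|p\|^2\le\La$.

\begin{lemma}\label{lem:d}
Set $d_k:=e_k^2-(e_k^0)^2$ and $\eps_k:=\delta_k+\sqrt\La/(k+\La)$. Then
\[
   \|d_k\|_s\le C\La^{s+1/2}k^s\eps_k .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ric}, the oscillation of $v$ on an interval $J$ of length $1/\La$
is at most~$3\La$. Hence $\si$ is within $4\sqrt\La$ of a constant in $L_2(J)$,
and Lemma~\ref{lem:loc} gives
\begin{equation}\label{eq:sup}
   \|e_k\|_\infty\le C\sqrt\La .
\end{equation}

Put $w:=e_k-e_k^0$, $X:=\|w'\|$, and $Y:=2+\|w\|_\infty$. Test the equations for
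$e_k$ and $e_k^0$ against~$w$ and subtract. As
$(e_k,w)=-(e_k^0,w)=\delta_k^2/2$, we get
\[
   X^2=\int_0^1\si f'+\tfrac12(\om_k^2+a_k^2)\delta_k^2,\qquad
   f:=e_kw=w^2+e_k^0w .
\]
Since $f(0)=0$, relations~\eqref{eq:ric} and integration by parts yield
\begin{align*}
   \int_0^1\si f'&=\int_0^1pf'-\kappa f(1)+\int_0^1(2\kappa p-p^2)f\\
   &\le\sqrt\La\,\|f'\|+2\La^{3/2}\|f\|+2\La\|f\|_\infty .
\end{align*}
Here $\|f'\|\le2YX+3k\delta_k$, $\|f\|\le Y\delta_k$, and $\|f\|_\infty\le Y^2$;
also $\om_k\le C(k+\La)$. After absorbing the term that contains $X$, we find
that
\[
   X^2\le C\La Y^2+C(k+\La)^2\delta_k^2 .
\]
Since $\|w\|_\infty^2\le2\delta_kX$, it follows that $X\le C(k+\La)\eps_k$.

Now $d_k=w(e_k+e_k^0)$ and $d_k'=2e_kw'+2w(e_k^0)'$. By~\eqref{eq:sup},
\[
   \|d_k\|_0\le C\sqrt\La\,\eps_k,\qquad
   \|d_k\|_1\le C\sqrt\La\,(k+\La)\eps_k .
\]
The claim follows by interpolation, because $k+\La\le2k\La$.
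\end{proof}

\begin{theorem}\label{thm:upper}
For all $\rho\in\sN^s(h,r)$ and $\xi\in\hat\ell_2^s$,
\[
   \|D\Sigma(\rho)\xi\|_s\le CR^6h^{-1}\vk(\rho)^{s+1/2}\|\xi\|_s .
\]
\end{theorem}

\begin{proof}
For finitely supported $\xi$, Lemma~\ref{lem:der} gives
\[
   D\Sigma(\rho)\xi=D\Sigma(0)\xi+\sum_k(b_k-b_k^0)(1-\cos\pi kx)+\sum_kb_kd_k .
\]
By Lemmas~\ref{lem:b}, \ref{lem:close}, and~\ref{lem:d} with $s=0$, every term
is a bounded operator from $\ell_2$ to $L_2(0,1)$. The formula therefore holds
for all $\xi\in\ell_2$.

Let $\|\xi\|_s=1$. By~\eqref{eq:free} and Lemma~\ref{lem:b}, the first two terms
on the right have norm at most $CR/h$ in $W_2^s(0,1)$. Next, $\eps_k\le3$, and
$\|\eps\|_0\le CR^2/h$ by Lemma~\ref{lem:close}. We use the former bound on $\sE$
and the latter off~$\sE$. Lemma~\ref{lem:b} then gives
\[
   \sum_kk^s|b_k|\eps_k\le\frac{CR}h\cdot3|\sE|^{1/2}+CR\cdot\frac{CR^2}h
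   \le\frac{CR^3}h .
\]
By Lemma~\ref{lem:d}, the last term has norm at most $CR^3h^{-1}\La^{s+1/2}$.
\end{proof}

\subsection{A lower bound for the potential}

\begin{lemma}\label{lem:lower}
We have $\vk(\rho)^{s+1/2}\le C(1+\|\si\|_s)$.
\end{lemma}

\begin{proof}
Let $\La\ge1$, $J:=[0,1/\La]$, and let $\si_J$ be the mean of $\si$ over~$J$.
The inequality $\|\si-\si_J\|_{L_2(J)}\le C\La^{-s}\|\si\|_s$ holds for $s=0$
and $s=1$, and hence for all $s$ by interpolation. So the assumption of
Lemma~\ref{lem:loc} is satisfied if $\La^{s+1/2}=1+C\|\si\|_s$. Applying that
lemma to $e_k$ at $x=0$, we get $\al_k\om_k^2\le C\La\max\{\La,\om_k\}^2$. This
means that $\vk_k\le C\La$.
\end{proof}

\section{Extremal values of the norming constants}\label{sec:two}

In this section we write $K(h):=K(s,h,r)$ and
\[
   N:=R^{2/(3+2s)},\qquad
   U_k:=\sum_{n\in\bN,\ n\ne k}\log^+\frac1{|\om_n-\om_k|}.
\]

\subsection{The order of magnitude}

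\begin{lemma}\label{lem:U}
Let $\rho\in\sN^s(h,r)$. Then $|\rho_n|\le CN$, only indices with $|n-k|\le CN$
contribute to $U_k$, and
\begin{gather}
   \sum_{n\ge j}\rho_n^2\le C(R^2j^{-2s}+N^4/j),\qquad j\ge1,\label{eq:tail}\\
   |\log\al_k-U_k|\le CN\log R,\qquad \log\al_k\le CN\log(2/h).\label{eq:U}
\end{gather}
\end{lemma}

\begin{proof}
Let $X:=\max|\rho_n|$. The odd extension of $\rho$ attains the value $X$ and
satisfies $\rho_{n+1}\ge\rho_n-\pi/2$. Hence $X^3\le C\|\rho\|_0^2$.

Put $A:=|A_0|+|A_1|$ in~\eqref{eq:hat}, with $A=0$ for $s<\frac12$. Then
$|\rho_n-\tilde\rho_n|=A/(\pi n)$ for all $n$ of one parity. Some
$n\in[N,2N+2]$ of this parity satisfies $|\tilde\rho_n|\le CRN^{-s-1/2}=CN$, so
that $A\le CN(X+N)$. Clearly,
$\sum_{n\ge j}\rho_n^2\le C(R^2j^{-2s}+A^2/j)$. Taking $j=N$, we get
\[
   X^3\le C\|\rho\|_0^2\le C(NX^2+N^3).
\]
Therefore $X\le CN$, $A\le CN^2$, and $\|\rho\|_0^2\le CN^3$. This
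proves~\eqref{eq:tail}.

If $|n-k|>4X+N$, then $|x_{nk}|\le1/\pi$ and $|\om_n-\om_k|\ge1$. The total
contribution of these $n$ to $\log\al_k$ is in modulus at most
\[
   \Bigl|\sum\frac{\rho_n}{a_n-a_k}\Bigr|+\sum x_{nk}^2
   \le C\|\rho\|_0N^{-1/2}+CX^2/N\le CN .
\]
There remain at most $CN$ factors in~\eqref{eq:al}. Each is at most $\pi/h$, and
its logarithm differs from $\log^+|\om_n-\om_k|^{-1}$ by at most $C\log R$. As
$|\om_n-\om_k|\ge1$ for $n\le0$, we obtain~\eqref{eq:U}.
\end{proof}

If $r$ is bounded, then~\eqref{eq:U} gives $\al_k\asymp\re^{U_k}$. If moreover
$s>0$, then by~\eqref{eq:emb} gaps smaller than $1$ occur only at bounded
indices. Consequently,
\begin{equation}\label{eq:bdd}
   \vk_k\asymp\re^{U_k/3}\quad(s>0),\qquad
   \vk_k\asymp\min\bigl\{\re^{U_k},(k^2\re^{U_k})^{1/3}\bigr\}\quad(s=0),
\end{equation}
with constants depending on $s$ and on the bound for~$r$. Accordingly, we put
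$\gamma:=\frac13$ for $s>0$ and $\gamma:=1$ for $s=0$.

\begin{lemma}\label{lem:Klow}
There is $c_0=c_0(s)>0$ such that $\log K(h)\ge c_0N\log^+\frac4{3h}$ for all
$h\in(0,\pi/2)$ and all $r\ge C$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor cN\rfloor$ and $k:=m+1$. Set $\om_{k+j}:=a_k+jh$ for $|j|\le m$
and $\om_n:=a_n$ for $n>k+m$. Then $\|\rho\|_s\le Cm^{s+3/2}\le r$ if $c$ is
small, and
\[
   \frac{\al_k}2=\Bigl(\frac\pi{2h}\Bigr)^{2m}
   \prod_{j=1}^m\frac{4a_k^2-a_j^2}{4a_k^2-j^2h^2}
   \ge\Bigl(\frac{3\pi^2}{16h^2}\Bigr)^m\ge\Bigl(\frac4{3h}\Bigr)^{2m}.
\]
It remains to note that $K(h)\ge2$, and that $\vk_k\ge\al_k^{1/3}$ if $\al_k\ge1$.
\end{proof}

\subsection{Dependence on the separation}
The next lemma is the source of the factor $1/h$ in the lower bound for~$L$.

\begin{lemma}\label{lem:growth}
If $0<h\le\tau<\pi/2$ and $h\ge h_0(s,r)$, then
\[
   K(\tau)\le R^C(h/\tau)^{1/3}K(h).
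\]
\end{lemma}

\begin{proof}
Fix $\rho\in\sN^s(\tau,r)$ and $k\in\bN$. Quantities that belong to a modified
sequence $\rho'$ will be marked with a prime.

\emph{Step 1: large $r$.} We claim that there is $r_1=r_1(s)$ such that, for
$r\ge r_1$,
\begin{equation}\label{eq:gain}
   \log K(h)\ge\log\vk_k+cN\log(\tau/h)-CN\log R .
\end{equation}
Let $m_1:=\lfloor c_0N\rfloor$. If $U_k$ has at most $m_1$ nonzero terms, then
$U_k\le c_0N\log(2/\tau)$, and~\eqref{eq:gain} follows from~\eqref{eq:U} and
Lemma~\ref{lem:Klow}.

Otherwise $|\om_n-\om_k|<1$ on a block of $m_1+1$ consecutive indices that
contains~$k$. The sum of $\rho_n^2$ over this block is at least $cN^3$. Hence
$k^s\le CN^s$: this is clear for $k<2m_1$, and for $k\ge2m_1$ it follows
from~\eqref{eq:tail} with $j=k/2$. We can thus choose $c_1=c_1(s)\in(0,c_0)$ so
that $m:=\lfloor c_1N\rfloor$ satisfies $3m^{3/2}(k+m)^s\le r$.

Let the block $J$ consist of $k$ and of $m$ further indices $n$ with $\om_n$
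nearest to~$\om_k$, and let $d:=\max_{n\in J}|\om_n-\om_k|<1$. To construct
$\rho'$, first replace $\rho$ by $(1-d)\rho$. Then move the points with indices
$n\in J$ towards the $k$-th one, so that $\om_n'=\om_k'+(n-k)h$. Each of these $m$
points moves by at most $d+da_m\le3dm$. Therefore
\[
   \|\rho'\|_s\le(1-d)r+3dm^{3/2}(k+m)^s\le r,
\]
and $\rho'\in\sN^s(h,r)$. The $m$ terms of $U_k$ with $n\in J$ have each grown by
at least $\log(\tau/h)$. For $n\notin J$ we have $|\om_n-\om_k|\ge d$, and so
\[
   |\om_n'-\om_k'|\le(1+|a_n-a_k|)\,|\om_n-\om_k|.
\]
By Lemma~\ref{lem:U}, $U_k'\ge U_k+m\log(\tau/h)-CN\log R$. Together
with~\eqref{eq:U} and the bound $\om_k\le CN\om_k'$, this gives~\eqref{eq:gain}.

Taking the supremum over $\rho$ and $k$, we see that the nonnegative number
$\log(K(h)/K(\tau))$ is at least $cN[\log(\tau/h)-C\log R]$. We may assume that
$cN\ge\frac13$, and the lemma follows for $r\ge r_1$.

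\emph{Step 2: $r\le r_1$.} Now~\eqref{eq:bdd} holds with constants depending
only on~$s$. We first check that
\begin{equation}\label{eq:pair}
   K(h)\ge ch^{-\gamma}.
\end{equation}
For $s>0$, take $\rho^*\in\sN^s$ of norm at most $r$ with a gap smaller
than~$2h$. Then $(1-2h/\pi)\rho^*$ lies in $\sN^s(h,r)$ and has a gap smaller
than~$3h$. For $s=0$ we have $h\ge h_0\ge\pi/2-\sqrt2r$. So we can use the
sequence whose only nonzero entries are $\pm(\pi/2-h)/2$, placed at two
consecutive large indices. In both cases~\eqref{eq:bdd} gives~\eqref{eq:pair}.

Let $J=\{j-1,j,j+1\}\subset\bN$ consist of $k$ and of two further indices with
$\om_n$ nearest to~$\om_k$. Put $g_\pm:=|\om_{j\pm1}-\om_j|$ and $d:=g_-+g_+$.
All the distances $|\om_n-\om_k|$, $n\ne k$, except possibly one, are at least
$d/2$. Let $\eps=\eps(s)>0$ be small. If $d\ge\eps$, then
$\vk_k\le C\tau^{-\gamma}$, and~\eqref{eq:pair} yields
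$\vk_k\le C(h/\tau)^{1/3}K(h)$.

Suppose that $d<\eps$, so that $\|\rho\|_s\ge c$. Let $l\ge j+1$ be the first
index with $\om_{l+1}-\om_l\ge1$. Then $l-j\le C$, and $j\le C$ if $s>0$. Hence
the indicator sequences $\chi_-$ of $[j,l]$ and $\chi_+$ of $[j+1,l]$ have norm
at most~$C$. These constants do not depend on~$\eps$.

If $(\rho,\chi_-)_s\ge-\|\rho\|_s^2/\pi$, we set
\[
   \rho':=(1-2d)\rho-\beta\chi_-,\qquad
   \beta:=(1-2d)g_-+\pi d-h\in[0,(\pi+1)d].
\]
Then $\|\rho'\|_s^2\le(1-d)\|\rho\|_s^2+Cd^2$. In the opposite case we set
\[
   \rho':=\rho+Ad\chi_--(g_+-h)\chi_+,
\]
and then $\|\rho'\|_s^2\le\|\rho\|_s^2-cAd+Cd+C(A+1)^2d^2$. We choose first $A$
large and then $\eps$ small. In both cases $\rho'\in\sN^s(h,r)$, all points
have moved by at most $Cd$, and one of the two gaps adjacent to $\om_j'$
equals~$h$, while the other is at most~$Cd$. Moreover,
$|\om_n'-\om_j'|\le C|\om_n-\om_k|$ for $n\notin J$. Therefore
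$U_j'\ge U_k+\log(\tau/h)-C$, and~\eqref{eq:bdd} gives
$\vk_k\le C(h/\tau)^{1/3}\vk_j'\le C(h/\tau)^{1/3}K(h)$.
\end{proof}

\subsection{The asymptotics for $s=0$}

\begin{lemma}\label{lem:asym}
Let $h\in(0,\pi/2)$ and $\eta:=2h/\pi$. Then, as $r\to\infty$,
\[
   \log K(0,h,r)\sim3\bigl(2I(\eta)r/\pi\bigr)^{2/3}.
\]
\end{lemma}

\begin{proof}
The function $\Psi_\eta$ is nonnegative and nonincreasing, and it is
$O(t^{-2})$ at infinity. By dominated convergence, $I$ is continuous. In this
proof, constants may depend on $h$ and on a number $\eta'\in(0,\eta)$.

\emph{The upper bound.} Let $(w_n)_{n\in\bZ}$ be a sequence whose increments
are all at least $\min\{h,1\}$ and, with at most two exceptions, at least~$h$.
Assume that $(w_n-a_n)$ has finite support and $\ell_2$-norm at most~$\varrho$.
We claim that
\begin{equation}\label{eq:Pi}
   \log\Pi\le3\bigl(2I(\eta')\varrho/\pi\bigr)^{2/3}+C,\qquad
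   \Pi:=\Vp\prod_{n\ne k}\frac{a_n-a_k}{w_n-w_k}.
\end{equation}
Let $0=u_0<u_1\le\dots$ and $t_0\le t_1\le\dots$ be the numbers $|w_n-w_k|$ and
$|a_n-w_k|$, $n\in\bZ$, arranged in increasing order. The rearrangement
inequality gives $\sum(u_j-t_j)^2\le\varrho^2$. Also,
$\pi j/4\le t_j\le\pi(j+1)/4$, and the product formula for the sine shows that
\[
   \Pi=\frac{2t_0}{\sin2t_0}\prod_{j\ge1}\frac{t_j}{u_j}
   \le\frac\pi2\prod_{j\ge1}\frac{t_j}{u_j}.
\]
Since $u_j\ge hj/2-1$, we have $u_j/t_j\ge\eta'$ for $j\ge C$. For these $j$ and
every $\beta>0$,
\[
   \log(t_j/u_j)\le\beta^2(t_j-u_j)^2+\Psi_{\eta'}(\beta t_j).
\]
The remaining factors are bounded. Summation gives
$\log\Pi\le\beta^2\varrho^2+4I(\eta')/(\pi\beta)+C$, and minimization in $\beta$
proves~\eqref{eq:Pi}.

Now let $\rho\in\sN^0(h,r)$ with $r$ large, and fix~$k$. By truncation we may
assume that $\rho$ has finite support. If $\om_k\le r^3$, we
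apply~\eqref{eq:Pi} with $w_n=\om_n$ and $\varrho=\sqrt2r$, and use the bound
$\log\vk_k\le\frac13\log\al_k+2\log r$; note that $2^{1/3}/3<1$. If $\om_k>r^3$,
we take $w_n=\om_n$ for $n\ge0$ and $w_n=a_n$ for $n<0$, so that $\varrho=r$. In
this case
\[
   |\log(\al_k/2)-\log\Pi|\le C\sum_{n\in\bN}\frac{|\rho_n|}{a_n+\om_k}\le C .
\]
In both cases $\log\vk_k\le3(2I(\eta')r/\pi)^{2/3}+C\log r$, and $\eta'$ may be
taken arbitrarily close to~$\eta$.

\emph{The lower bound.} Write $I=I(\eta)$, and let $v(t)$ be the largest
maximizer in the definition of $\Psi_\eta(t)$. The function $v$ is
nondecreasing, and $1-v(t)\le1/(\eta t^2)$. As a convex function of $t^2$,
$\Psi_\eta$ satisfies $\Psi_\eta'=-2t(1-v)^2$ a.e. Integrating by parts, we get
\[
   \int_0^\infty t^2(1-v)^2\,dt=\frac I2,\qquad
   \int_0^\infty\log\frac1v\,dt=\frac{3I}2 .
\]
Fix $\eps\in(0,1)$ and define $\beta$ by $2I/(\pi\beta^3)=(1-\eps)r^2$. For
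$k>m$, set $\om_{k+j}:=a_k+a_jv(\beta|a_j|)$ if $|j|\le m$, and $\om_n:=a_n$ for
the other $n\in\bN$. All gaps are at least $h$, because $v$ is nondecreasing and
$\eta\le v\le1$. By convergence of Riemann sums, for large $r$ and all $m$,
\[
   \|\rho\|_0^2\le2\sum_{j\ge1}a_j^2\bigl(1-v(\beta a_j)\bigr)^2
   =(1+o(1))\frac{2I}{\pi\beta^3}\le r^2 .
\]
Letting first $k$ and then $m$ tend to infinity in~\eqref{eq:al}, we obtain
\[
   \log K(0,h,r)\ge2\sum_{j\ge1}\log\frac1{v(\beta a_j)}
   \sim\frac{6I}{\pi\beta}=3(1-\eps)^{1/3}\Bigl(\frac{2Ir}\pi\Bigr)^{2/3}.
\]
Since $\eps$ is arbitrary, the lemma is proved.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We keep the notation $K(h)$ and write $L:=L(s,h,r)$ and $\vartheta:=s+\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\rho,\rho'\in\sN^s(h,r)$, the difference $\Sigma(\rho')-\Sigma(\rho)$ is
the integral in $L_2(0,1)$ of $D\Sigma(\cdot)(\rho'-\rho)$ along the segment
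joining them. Closed balls of $W_2^s(0,1)$ are convex and closed in $L_2(0,1)$.
Hence Theorem~\ref{thm:upper} gives $L\le CR^6h^{-1}K(h)^\vartheta$.

For the lower bound, let $\rho\in\sN^s(h,r)$ and $h\le h'<\pi/2$. The sequence
$\rho^\tau:=(1-2\tau/\pi)\rho$ lies in $\sN^s(\tau,r)$. By
Theorem~\ref{thm:upper} and Lemma~\ref{lem:growth},
\begin{align*}
   1+\|\Sigma(\rho^{h'})\|_s
   &\le K(h')^\vartheta+CR^7\int_{h'}^{\pi/2}K(\tau)^\vartheta\,\frac{d\tau}\tau\\
   &\le R^C(h/h')^{1/6}K(h)^\vartheta .
\end{align*}
Also, $\|\Sigma(\rho)-\Sigma(\rho^{h'})\|_s\le Rh'L$. We apply
Lemma~\ref{lem:lower} and take the supremum over $\rho$ to get
\[
   K(h)^\vartheta\le R^{C_1}(h/h')^{1/6}K(h)^\vartheta+CRh'L
\]
with some $C_1=C_1(s)$. Here $K(h)$ is finite by~\eqref{eq:U}.

Put $B:=(2R^{C_1})^6$. If $Bh<\pi/2$, the choice $h'=Bh$ gives
$K(h)^\vartheta\le CRBhL$. Suppose that $Bh\ge\pi/2$. Varying $\rho_1$ near
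$\rho=0$ shows that $L\ge c$. So Lemma~\ref{lem:lower} gives
$K(h)^\vartheta\le C(1+rL)\le CRBhL$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Constants may now depend on~$r$. There is $\delta\in(0,1)$ such that
$\om_{n+M}-\om_n\ge\delta$ for all $n\in\bN$ and all $\rho\in\sN^s$ with
$\|\rho\|_s\le r$. For $s=0$ this holds because merging $M+1$ consecutive points
requires a norm that exceeds $r$ and does not depend on their position. For
$s>0$, small gaps occur only at bounded indices. If no such $\delta$ existed, a
weak limit in the ball would have $M+1$ equal terms.

If $M=1$, then $h_0(s,r)\ge\delta$, and $L$ is bounded. Let $M\ge2$. At most $M-1$
other points are closer than $\delta/2$ to~$\om_k$. Hence
$\re^{U_k}\le Ch^{1-M}$ on $\sN^s(h,r)$.

Conversely, take a sequence $\rho^*$ with $M$ equal terms $\om_n^*$, as in the
definition of $M(s,r)$. Then $(1-2h/\pi)\rho^*$ lies in $\sN^s(h,r)$ and has
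$M-1$ consecutive gaps equal to~$h$. Thus $h_0(s,r)=0$, and
$\re^{U_k}\ge ch^{1-M}$ for an index $k$ in this cluster. For $s=0$ we can obtain
$\rho^*$ by replacing any $M$ consecutive points $a_n$ by their mean, so $k$ can
be arbitrarily large. By~\eqref{eq:bdd}, $K(h)\asymp h^{-\gamma(M-1)}$, and
Theorem~\ref{thm:main} gives $\nu=1+\gamma\vartheta(M-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
For large $r$ we have $M(s,r)\ge2$, and hence $h_0(s,r)=0$. By
Theorem~\ref{thm:main},
\[
   \log L=\vartheta\log K(h)+\log(1/h)+O(\log R)
\]
uniformly in~$h$. For $h\le1$, inequality~\eqref{eq:U} and Lemma~\ref{lem:Klow}
show that $\log K(h)\asymp N\log(2/h)$. Since $\log R=o(N)$, this proves the
first statement. The second follows from Lemma~\ref{lem:asym}.
\end{proof}

\appendix

\section{A local estimate of solutions}\label{sec:loc}

\begin{lemma}\label{lem:loc}
Let $J\subset[0,1]$ be an interval of length $1/\La$, and assume that
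$\int_J(\si-\si_0)^2\le16\La$ for some $\si_0\in\bR$. Then every solution
of~\eqref{eq:sys} with $\la=\om^2$, $\om\ge0$, satisfies
\[
   y^2+\frac{(y^{[1]}+\si_0y)^2}{\max\{\La,\om\}^2}\le C\La\int_Jy^2
\]
on $J$, with an absolute constant~$C$.
\end{lemma}

\begin{proof}
Replacing $\si$ by $\si-\si_0$ preserves $y$ and turns $y^{[1]}$ into
$y^{[1]}+\si_0y$. After rescaling, we may therefore assume that $\si_0=0$,
$\La=1$, $J=[0,1]$, and $\|\si\|\le4$.

Put $\tau:=\max\{1,\om\}$, $E:=y^2+(y^{[1]}/\tau)^2$, and $H^2:=\max E$.
By~\eqref{eq:sys},
\[
   E'=2\si\bigl(y^2-(y^{[1]}/\tau)^2\bigr)
      +2yy^{[1]}\Bigl(1-\frac{\si^2+\om^2}{\tau^2}\Bigr).
\]
Hence $|E'|\le(1+|\si|)^2E$ and $H^2\le\re^{25}\min E$. Next, $\|y'\|\le5\tau H$,
so that
\[
   \|y\|_\infty^2\le\|y\|^2+2\|y\|\,\|y'\|\le11\tau H\|y\|.
\]
We multiply the identity $(yy^{[1]})'=(y^{[1]})^2-(\si^2+\om^2)y^2$ by
$\chi(x):=x(1-x)$ and integrate by parts to get
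\[
   \int_0^1\chi\,(y^{[1]})^2\le16\|y\|_\infty^2+\tau^2\|y\|^2+\tau H\|y\|
   \le C\tau^2H\|y\|.
\]
Thus $H^2\le C\int_0^1\chi E\le CH\|y\|$, as required.
\end{proof}

\end{document}
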